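\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gG}{\mathfrak G}
\newcommand{\gK}{\mathfrak K}
\newcommand{\RKK}{\mathcal RKK}
\newcommand{\Kt}{K^{\rm top}}
\newcommand{\Ct}{Cl_\tau}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\ind}{\operatorname{ind}}
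\newcommand{\supp}{\operatorname{supp}}
\newcommand{\no}[1]{$#1^{\rm o}$}

\begin{document}

\title{Hypoelliptic operators and index theory\\
on manifolds with a tangent Lie structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every differential operator which is hypoelliptic together with its adjoint has a class in $K$-homology. The construction is local and needs no commutator estimates. On a closed manifold the class recovers the Fredholm index. We use it to extend Kasparov's index theorem on manifolds with a tangent Lie structure to cosymbols which are not norm-continuous and whose bounded transforms are not pseudolocal. For a differential operator it suffices that the operator can be deformed to its cosymbol, near each point, through a uniformly hypoelliptic family with uniformly hypoelliptic adjoint. We also answer Kasparov's question on pseudolocality in the negative.
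\end{abstract}

\section{Introduction}

We prove an index theorem on manifolds with a tangent Lie structure without the two analytic assumptions of Kasparov's coarse pseudo-differential calculus \cite{Ka24}. The main step is to construct a $K$-homology class for an arbitrary hypoelliptic operator with hypoelliptic adjoint.

A tangent Lie structure attaches to each point $x$ of a complete Riemannian manifold $X$ a homogeneous space $\gG_x/\gK_x$ with tangent space $T_xX$. A cosymbol $\sigma$ is a family of invariant operators on these spaces. Theorem 8.4 of \cite{Ka24} computes the $K$-homology class of an h-elliptic operator $A$ of order $0$ from its cosymbol and the Dolbeault element:
\begin{equation}\label{main}
[A]=[\sigma]\otimes_{C_r^*(\gG)}[\cD_X].
\end{equation}
It assumes that $\sigma$ is \emph{pseudolocal}, that is, commutes with functions modulo compact operators, and that $\sigma$ is \emph{norm-continuous} in $x$. For a differential operator both assumptions are placed on the bounded transform $D(1+D^2)^{-1/2}$ of the cosymbol $D$. Section 9 of \cite{Ka24} proves pseudolocality in order one and on filtered manifolds. It leaves open whether, in general, pseudolocality follows from the existence of a parametrix.

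Both assumptions are real restrictions. The open question has a negative answer already for a hypoelliptic system of order two on $\R^2$ (proposition \ref{notpl}). Norm-continuity can fail for the Szeg\H o cosymbol on the standard contact sphere $S^3$ (proposition \ref{notnc}). So, despite section 6.2 of \cite{Ka24}, the coarse calculus does not contain the van Erp - Yuncken calculus in general.

Our first result needs no cosymbol. Let $A$ be a differential operator such that $A$ and $A^*$ are hypoelliptic. From the germs of $A$ we construct a Clifford symbol class $c(A)$, and from it a class $[A]\in K^0(C_0(X))$. If $X$ is closed, then $\ind A$ is the image of $[A]$ under the map $X\to{\rm point}$ (theorem \ref{class} and corollary \ref{diff}). Thus the Atiyah-Singer formula holds for every such operator, with $c(A)$ in place of the principal symbol. Operators which lose derivatives, as in \cite{Ko}, are allowed.

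Our second result is that \eqref{main} holds whenever $A$ can be \emph{frozen} to $\sigma$ (theorem \ref{index}). This means that the germs of $A$ can be deformed to the germs of $\sigma$ through a family which has a local parametrix. For differential operators this says exactly that the family and its adjoint are uniformly hypoelliptic. The theorem covers the coarse operators of \cite{Ka24}, the van Erp - Yuncken calculus, H\"ormander's hypoelliptic symbols with $\delta>0$, and invariant hypoelliptic operators on locally homogeneous manifolds.

The method is as follows. A parametrix with small support gives an index idempotent with small support, as in Connes and Moscovici \cite{CM}. For a general hypoelliptic operator we have no bound on the norm of this idempotent, so it need not almost commute with functions, and $KK$-theory does not apply to it. We use an argument from controlled algebra, due to Pedersen and Weibel \cite{Pe,PW}, to show that norm bounds can be restored without changing the class. The bounded class is then paired with the local dual Dirac element, as in \cite{Ka88,Ka16,Ka24}. For the general relation between controlled algebra and $C^*$-algebras see \cite{HPR}.

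The closest earlier index theorems, besides \cite{Ka24}, are those of H\"ormander \cite{Ho71} for $(\rho,\delta)$ symbols, Baum and van Erp \cite{BvE} for contact manifolds, Goffeng and Kuzmin \cite{GK} for Carnot manifolds, and Mohsen \cite{Mo} for maximally hypoelliptic operators. Classes in $K$-homology for hypoelliptic operators were constructed in \cite{DH,GK,Fr}. To our knowledge, all earlier constructions of such classes rely on a calculus or on estimates for commutators with functions.

The results have limits. One would like \eqref{main} to hold as soon as the cosymbol obtained by freezing coefficients has a parametrix. This is false (remark \ref{torus}), so some hypothesis linking $A$ and $\sigma$ is needed. For Fredholm modules ours is necessary and sufficient (proposition \ref{converse}); that part is formal, and the substance of the paper lies in the unbounded case. In that case we treat only the even $K$-homology group, without a group action. We also require the parametrix of the cosymbol to be smooth off the diagonal, which definition 9.1 of \cite{Ka24} does not ask.

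Section 2 removes norm bounds from the Bott pairing. Section 3 applies this to families with local parametrices. Section 4 treats cosymbols, and section 5 contains the index theorems. Differential operators are the subject of section 6, and the known calculi of section 7. The counterexamples are in section 8.

\section{Operator techniques}

All spaces are second countable and locally compact. In this section $T$ is a manifold or a point, $S\to T$ is a continuous map, and $V$ is a Euclidean vector bundle over $T$. A closed subset of a space over $T$ is \emph{$T$-compact} if its projection to $T$ is proper. We write $Cl(V)$ for the algebra of $C_0$-sections of the complex Clifford bundle of $V$, and put
\[
\Kt(V,S)=\RKK\big(T;\,C_0(T),\,C_0(S)\hot_T Cl(V)\big).
\]
For another Euclidean bundle $\nu$ over $T$, let $S^\nu=S\times_T\nu$. The Bott element of $\nu$ is given by Clifford multiplication by $\Theta(w)=w(1+|w|^2)^{-1/2}$. The product with it is the Thom isomorphism (\cite{Ka80}, section 5)
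\[
s_\nu:\Kt(V,S)\to\Kt(V\oplus\nu,S^\nu),\qquad s_{\nu'}s_\nu=s_{\nu\oplus\nu'}.
\]

\subsection{Algebraic $K$-groups}

We use the algebraic groups $K_q$, $q\le0$, of rings without unit. The following facts are standard (\cite{Co}, section 2, in particular 2.2.6 and 2.5.2). The functors $K_q$ are $M_\infty$-stable, commute with increasing unions, and are additive on orthogonal sums of homomorphisms. Every ideal gives a long exact sequence in degrees $\le 0$. If $I$ is an ideal in a ring containing elements with $v^*v=1$, then $a\mapsto vav^*$ induces the identity on $K_q(I)$. Two idempotents congruent modulo $I$ define a class $[e]-[e_0]\in K_0(I)$.

For a $C_0(T)$-algebra $B$, let $B_\loc$ be the inverse limit of the restrictions of $B$ to compact subsets of $T$. There is a natural homomorphism
\begin{equation}\label{loc}
K_0(B_\loc)\to\RKK(T;C_0(T),B).
\end{equation}
Indeed, let $e$ be an idempotent matrix congruent to a scalar projection $e_0$. Its range projection $p=ee^*(1-(e-e^*)^2)^{-1}$ is a matrix of multipliers of $B$, still congruent to $e_0$. The ranges of $p$ and $e_0$, with the operator $e_0p$ between them, give a cycle. Similar idempotents are homotopic after stabilization, so \eqref{loc} is well defined. When $B$ is not separable, we pass to a separable subalgebra without further comment.

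\subsection{Operators of finite propagation}

A \emph{module over $V$} is a countably generated Hilbert $C_0(S)$-module $H$ with a non-degenerate $C_0(T)$-linear representation of $C_0(V)$. An operator $a$ on $C_c(V)H$ has \emph{finite propagation} if there is $r$ such that $fag=0$ whenever the supports of $f,g\in C_c(V)$ are at distance $>r$ in every fiber.

\begin{defi}
$\cA(H)$ is the ring of operators $a$ of finite propagation such that $af\in\cK(H)$ for all $f\in C_c(V)$. Its subring $\cA^b(H)$ consists of those $a$ for which $ha$ is bounded for all $h\in C_c(T)$.

The group $K(V,S)$ consists of classes in $K_0(\cA(H))$ for all $H$. Classes on $H$ and $H'$ are identified if they become equal on $H\oplus H'\oplus H''$ for some $H''$. The group $K^b(V,S)$ is defined in the same way from $\cA^b$.
\end{defi}

An element of $\cA(H)$ may grow arbitrarily fast at infinity in the fibers of $V$. The next theorem says that $K$-theory does not see this growth. Its proof is the delooping argument of \cite{Pe,PW}, applied to both rings at once.

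\begin{theo}\label{forget}
If $V$ is trivial, the map $K^b(V,S)\to K(V,S)$ is an isomorphism.
\end{theo}

\begin{proof}
Let $V=T\times\R^d$ and $H_d=\ell^2(\Z^d)\otimes\ell^2\otimes C_0(S)$, where $f\in C_0(V)$ acts on the summand with index $m\in\Z^d$ by $f(\cdot,m)$. Put $\Lambda=\cK(\ell^2\otimes C_0(S))_\loc$. Then $\cA(H_d)$ is the ring of band matrices over $\Lambda$ indexed by $\Z^d$. The subring $\cA^b(H_d)$ consists of the matrices whose entries are uniformly bounded over each compact subset of $T$. Let $\cA_d$ stand for either ring.

We first reduce to $H_d$. Let $\sum\phi_m^2=1$, where the $\phi_m$ are the $\Z^d$-translates of a function in $C_c(\R^d)$. For any $H$, the stabilization theorem gives an adjointable isometry $j:H\to\ell^2\otimes C_0(S)$. Then $v\xi=(j\phi_m\xi)_m$ is an isometry $H\to H_d$ of finite propagation. On $H\oplus H_d$ the maps $a\mapsto a\oplus0$ and $a\mapsto0\oplus vav^*$ are conjugate by a unitary of finite propagation. So every class comes from $H_d$. If a class on $H_d$ vanishes on $H_d\oplus H$, embed this sum into $H_d$ in the same way. The composite is conjugation by an isometry, so the class was zero. Hence the two groups in the theorem are the two groups $K_0(\cA_d)$.

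Let $I_k\subset\cA_d$ be the subring of matrices supported on the half-lattice $m_d\ge-k$. Let $u$ be the shift of this half-lattice in the last coordinate, and let $t_0,t_1$ be isometries of $\ell^2$ with orthogonal ranges. For $a\in I_k$ put
\[
\Phi(a)=\sum_{i\ge0}(ut_1)^i\,t_0\,a\,t_0^*\,(ut_1)^{*i}.
\]
Each entry of $\Phi(a)$ is a finite orthogonal sum of entries of $a$, and the band width is unchanged. So $\Phi$ is an endomorphism of $I_k$ for both versions of the ring. Since $\Phi(a)$ is the orthogonal sum of $t_0at_0^*$ and $(ut_1)\Phi(a)(ut_1)^*$, we have $\Phi_*=1+\Phi_*$. Therefore $K_q(I_k)=0$ for all $q\le0$.

It follows that the ideal $I_+=\bigcup_k I_k$ has vanishing $K$-groups. So does the ideal $I_-$ defined by the opposite half-lattices. We have $I_++I_-=\cA_d$ and $I_+\cap I_-=M_\infty(\cA_{d-1})$. The exact sequences give
\[
K_q(\cA_d)\simeq K_q(\cA_d/I_+)=K_q\big(I_-/(I_+\cap I_-)\big)\simeq K_{q-1}(\cA_{d-1}).
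\]
Thus $K_0(\cA_d)\simeq K_{-d}(\cA_0)$, compatibly with the inclusion of one version into the other. For $d=0$ both rings equal $\Lambda$.
\end{proof}

\subsection{The Bott pairing}

Let $\gA$ be the norm closure of $C_c(T)\cA^b(H)$, so that $\cA^b(H)\subset\gA_\loc$. The Bott multiplier $\Theta$ of $V$ acts on $H\hot_TCl(V)$. For $a\in\gA$ the operators $a(1-\Theta^2)$ and $[a,\Theta]$ are compact. To see this, take $a\in C_c(T)\cA^b(H)$, trivialize $V$ locally over $T$, and cut the operators into blocks with the functions $\phi_m$. This gives band matrices with compact entries. The entries tend to zero, because $1-\Theta^2$ and the oscillation of $\Theta$ on balls of fixed radius vanish at infinity.

So $\Theta$ defines an element $\theta\in\RKK(T;\gA,C_0(S)\hot_TCl(V))$. The map \eqref{loc} followed by the product with $\theta$ gives
\[
\beta^b:K^b(V,S)\to\Kt(V,S).
\]
The \emph{suspension} of $H$ by a bundle $\nu$ is the module $H\otimes_TC_0(\nu)$ over $V\oplus\nu$, with coefficients in $C_0(S^\nu)$. The map $a\mapsto a\otimes1$ defines suspension maps $\xi\mapsto\xi^\nu$ on $K$ and on $K^b$.

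\begin{lem}\label{susp}
$\beta^b(\xi^\nu)=s_\nu\beta^b(\xi)$.
\end{lem}

\begin{proof}
It suffices to show that $\Theta(v\oplus w)$, with $\gA$ acting by $a\otimes 1$, represents the product of $\theta$ and the Bott element of $\nu$. The connection condition holds because $\Theta(v\oplus w)-\Theta(w)\to0$ as $w\to\infty$, uniformly for bounded $v$. The positivity condition holds because the anticommutator of $\Theta(v)$ and $\Theta(v\oplus w)$ is a non-negative function.
\end{proof}

\begin{theo}\label{beta}
For every $V$, the map $\beta^b$ extends canonically to a homomorphism
\[
\beta:K(V,S)\to\Kt(V,S).
\]
It commutes with suspension, with $C_0(T)$-homomorphisms $C_0(S)\to C_0(S')$, and with restriction to open subsets of $T$.
\end{theo}

\begin{proof}
Let $\xi\in K(V,S)$. Choose $\nu$ such that $V\oplus\nu$ is trivial. By theorem \ref{forget}, $\xi^\nu$ comes from a unique class $\xi_1\in K^b(V\oplus\nu,S^\nu)$. Put $\beta(\xi)=s_\nu^{-1}\beta^b(\xi_1)$.

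Let $\nu',\xi_1'$ be another choice. Suspend $\xi_1$ by $\nu'\oplus V$ and $\xi_1'$ by $\nu\oplus V$. The results lie over the trivial bundle $V\oplus\nu\oplus\nu'\oplus V$ and have the same image in $K$. By theorem \ref{forget} they are equal, and by lemma \ref{susp} the two choices give the same $\beta(\xi)$.

The same lemma shows that $\beta$ extends $\beta^b$. To see that $\beta$ commutes with suspension by $\mu$, choose $\nu$ containing $\mu$ as a summand. The other two properties hold at each step of the construction.
\end{proof}

If $T$ is compact and $V$ is trivial, replacing $T$ by a point changes neither the rings $\cA(H)$, $\cA^b(H)$ nor the pairing.

\section{Locally Fredholm families}

\subsection{Two calculi}

Let $W$ be a space over $S$. Let $H$ be a countably generated Hilbert $C_0(S)$-module with a non-degenerate $C_0(S)$-linear representation of $C_0(W)$. An operator $a$ is \emph{properly supported} if for every $f\in C_c(W)$ there is $g\in C_c(W)$ with $af=gaf$ and $fa=fag$. We use two kinds of algebras $\Psi$ with an ideal $\cJ$.

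\medskip
\no1 \emph{The bounded calculus.} $\Psi$ consists of the properly supported operators $a$ on $C_c(W)H$ such that $af\in\cL(H)$ and $[a,f]\in\cK(H)$ for all $f\in C_c(W)$. The ideal $\cJ$ is defined by the condition $af\in\cK(H)$.

\no2 \emph{The smooth calculus.} Here $W\to S$ is a family of manifolds, covered by charts $Y\times O$ with $Y\subset S$ and $O\subset\R^n$. Call a function \emph{regular} if all its derivatives along the fibers exist and are jointly continuous. The transition maps, the fiber measures and a Hermitian vector bundle are assumed regular, and $H$ is the module of fiberwise $L^2$-sections. $\Psi$ consists of the properly supported families $\{a_p,\ p\in S\}$ which, together with their formal adjoints, preserve compactly supported regular sections, and whose Schwartz kernels are regular off the diagonal. The ideal $\cJ$ consists of the families with regular kernels.

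\medskip
In the smooth calculus there is no notion of order and no condition on commutators. Cut-off functions in this case are taken regular. In both calculi, $af$ is compact for $a\in\cJ$ and $f\in C_c(W)$. Also $fag\in\cJ$ for $a\in\Psi$ if $f$ and $g$ are cut-off functions with disjoint supports. We write $\equiv$ for congruence modulo $\cJ$.

Let $\{\chi_i\}$ be a locally finite partition of unity by cut-off functions. Let $\{\chi_i'\}$ be a locally finite family of cut-off functions with $\chi_i'=1$ near $\supp\chi_i$. Then
\begin{equation}\label{cut}
a\equiv\sum_i\chi_i'\,a\,\chi_i .
\end{equation}
So modulo $\cJ$, the support of $a$ can be moved into any neighborhood of the diagonal. A partition of unity on an open set $W'\subset W$ defines in the same way a restriction $a|_{W'}$. It is characterized modulo $\cJ$ by $f\,a|_{W'}\,g\equiv fag$ for cut-off functions $f,g$ on $W'$, and it is multiplicative modulo $\cJ$. In the bounded calculus one can also use $\sum\chi_ia\chi_i$ with $\sum\chi_i^2=1$. This operation does not increase norms, and it brings any Kasparov cycle into $\Psi$.

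\begin{defi}
Let $H=H^+\oplus H^-$. An operator $A:H^+\to H^-$ in $\Psi$ is \emph{locally Fredholm} if there is $P:H^-\to H^+$ in $\Psi$ such that $R_0=1-PA$ and $R_1=1-AP$ belong to $\cJ$.
\end{defi}

The parametrix $P$ is unique modulo $\cJ$. The row $(R_0,\ (1+R_0)P)$ is a left inverse of the column $(R_0,A)^t$. Their product in the other order is the \emph{index idempotent} (cf.\ \cite{CM})
\begin{equation}\label{idem}
e=\begin{pmatrix}R_0^2&R_0(1+R_0)P\\ AR_0&1-R_1^2\end{pmatrix}\equiv e_0=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\end{equation}
The column identifies the domain of $A$ with the range of $e$. Under this identification the map $e_0$ from the range of $e$ to $H^-$ becomes $A$.

\subsection{The local pairing}

A continuous map $\psi:W\to V$ over $T$ is \emph{admissible} if its zero set is $T$-compact. In this case there is a continuous function $\lambda>0$ on $W$ such that $\lambda\psi$ is proper. It is enough to make $\lambda|\psi|$ dominate a proper function on $W$ outside a $T$-compact neighborhood of the zero set.

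The map $\lambda\psi$ makes $H$ a module over $V$. Let $A$ be locally Fredholm. By \eqref{cut} we can change $A$ and $P$ modulo $\cJ$ so that both have finite propagation. Then $e-e_0\in\cA(H)$, and we put
\[
\langle A,\psi\rangle=\beta([e]-[e_0])\in\Kt(V,S).
\]
We denote by $[\psi]\in\RKK(T;C_0(T),C_0(W)\hot_TCl(V))$ the element defined by $\Theta(\lambda\psi)$.

\begin{prop}\label{pairing}
The class $\langle A,\psi\rangle$ does not depend on the choices. It has the following properties.

\no1 If $A$ is locally Fredholm and $\psi$ is admissible on a space over $S\times[0,1]$, then the pairings at $0$ and at $1$ are equal.

\no2 If $W'\subset W$ is open and contains the zero set of $\psi$, then $\langle A|_{W'},\psi\rangle=\langle A,\psi\rangle$.

\no3 If $A^\nu$ is the pull-back of $A$ to $W\times_T\nu$, and $w$ is the coordinate in $\nu$, then $\langle A^\nu,\psi\oplus w\rangle=s_\nu\langle A,\psi\rangle$.

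\no4 If $A$ is the part $H^+\to H^-$ of a cycle $(H,F)$ for $\RKK(T;C_0(W),C_0(S))$, then $\langle A,\psi\rangle=[\psi]\otimes_{C_0(W)}[F]$.
\end{prop}

\begin{proof}
The two evaluation maps $C_0(S\times[0,1])\to C_0(S)$ induce the same map on $\Kt$. By theorem \ref{beta}, the two ends of any class in $K(V,S\times[0,1])$ therefore have the same image under $\beta$.

For a fixed $\lambda$, two choices of $(A,P)$ are joined by a segment. Two choices of $\lambda$ are also joined by a segment, and by \eqref{cut} one pair $(A,P)$ has finite propagation along the whole of it. This proves independence of the choices, and \no1.

For \no2, apply \no1 to the restriction of the constant family to the open set $(W'\times\{0\})\cup(W\times(0,1])$.

For \no3, compute with the proper map $\lambda\psi\oplus w$ and the idempotent $e\otimes1$, and use theorem \ref{beta}. The segment from $\lambda\psi\oplus w$ to $\psi\oplus w$ is admissible.

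For \no4, we may assume that $F=F^*$, $\|F\|\le1$, and $F$ has finite propagation. Take $P=A^*$. Then $e-e_0\in\cA^b(H)$. By the remark after \eqref{idem}, the image of $[e]-[e_0]$ under \eqref{loc} is the cycle $(\gA,F)$. The block argument of section 2.3 shows that $F$ and $\Theta=\Theta(\lambda\psi)$ anticommute modulo compact operators, locally over $T$. By the product formula (\cite{Bl}, 18.10.1), the two sides of \no4 are represented on $H\hot_TCl(V)$ by
\[
F+(1-F^2)^{1/2}\Theta\qquad\text{and}\qquad\Theta+(1-\Theta^2)^{1/2}F.
\]
Modulo compact operators their anticommutator is $2(1-\Theta^2)^{1/2}F^2+2(1-F^2)^{1/2}\Theta^2\ge0$. So they are operator homotopic (\cite{Bl}, 17.2.7).
\end{proof}

\section{Cosymbols and basic $KK$-elements}

From now on $X$ is a complete Riemannian manifold of positive dimension, with tangent bundle $\tau$ and a metric connection. We write $\Ct(X)=Cl(\tau)$. Let $U$ be an open ball bundle in $\tau$, of variable radius, on which $(x,v)\mapsto(x,\exp_xv)$ is an open embedding into $X\times X$. We shrink $U$ when necessary. Unless stated otherwise, $S=T=X$ and $V=\tau$. Put
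\[
\psi_0:U\to\tau,\qquad\psi_0(x,v)=-v.
\]
The element $[\psi_0]$ is Kasparov's local dual Dirac element $[\Theta_X]$, with the Clifford algebra taken at the center $x$. Let $[d_X]\in K^0(\Ct(X))$ be the Dirac element. We use Poincar\'e duality in the following form (\cite{Ka88}, section 4; \cite{Ka16}, section 4; \cite{EM}). The maps
\begin{equation}\label{PD}
y\mapsto[\Theta_X]\otimes_{C_0(X)}y,\qquad z\mapsto z\otimes_{\Ct(X)}[d_X]
\end{equation}
are mutually inverse isomorphisms between $K^0(C_0(X))$ and $\Kt(\tau,X)=\RKK(X;C_0(X),\Ct(X))$.

\subsection{The Dolbeault element}

A \emph{tangent Lie structure} (\cite{Ka24}, 4.1) consists of a smooth bundle $\gG\to X$ of simply connected Lie groups, a subbundle $\gK$ of maximal compact subgroups, and an isomorphism ${\rm Lie}(\gG)/{\rm Lie}(\gK)\simeq\tau$. Let $M=\gG/\gK\to X$. The exponential map $\Exp$ identifies $U$ with a neighborhood of the base section of $M$.

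Let $Z=Z^+\oplus Z^-$ be a Hermitian bundle over $X$ with a unitary action of $\gK$. Let $H_M$ be the $C_0(X)$-module of fiberwise $L^2$-sections of $\gG\times_\gK Z$ over $M$. Consider operators with $\gG$-invariant, properly supported, continuous kernels, which vanish outside a compact subset of $X$. The norm closures of those acting
\[
L^2(\gG)\to L^2(\gG),\qquad L^2(\gG)\to H_M,\qquad H_M\to H_M
\]
are the algebra $C_r^*(\gG)$, the Hilbert module $\cE$ of \cite{Ka24}, and $\cK(\cE)$. We have $\cE\otimes_{C_r^*(\gG)}L^2(\gG)=H_M$.

\begin{defi}\label{special}
A \emph{special field} is a continuous map $\eta:M\to\tau$ over $X$ with the following properties.

\no1 $|\eta|\le1$, and $|\eta|=1$ outside an $X$-compact set.

\no2 $\eta(gh\gK)-\eta(g\gK)\to0$ as $g\to\infty$, uniformly for $h$ in compact subsets of $\gG$.

\no3 $\eta$ vanishes only on the base section, and $(\eta(\Exp v),v)>0$ for small $v\ne0$.
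\end{defi}

This is the field of \cite{Ka24}, section 7, in the $\tau$-valued form used in the proof of theorem 8.3 there. It is the datum from which the Dolbeault element is built. We take it as given, and our results hold for every choice. For a bundle of graded nilpotent groups with dilations $\delta_t$, in particular in the abelian case, one can take $\eta(v)=\min(r,1)\,\delta_{1/r}v$, where $r$ is defined by $|\delta_{1/r}v|=1$.

By \no1, \no2 and the Schur test, $a(1-\eta^2)$ and $[a,\eta]$ are compact for all the invariant kernels $a$ above. So $(L^2(\gG)\hot_X\Ct(X),-\eta)$ defines an element $[-\eta]\in\RKK(X;C_r^*(\gG),\Ct(X))$. The \emph{Dolbeault element} is
\[
[\cD_X]=[-\eta]\otimes_{\Ct(X)}[d_X]\in K^0(C_r^*(\gG)).
\]
For kernels $a\in\cE$, the same compactness says that $-\eta$ on $H_M\hot_X\Ct(X)$ is a connection. Hence
\begin{equation}\label{conn}
[\cE]\otimes_{C_r^*(\gG)}[-\eta]=(H_M\hot_X\Ct(X),-\eta)\in\RKK(X;\cK(\cE),\Ct(X)).
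\end{equation}

\subsection{Cosymbols}

\begin{defi}
A \emph{Fredholm cosymbol} is a $\gG$-invariant locally Fredholm operator $\sigma:H_M^+\to H_M^-$ on $M\to X$. In the bounded calculus we also require that $\sigma$ and an invariant parametrix $P$ belong to $\cL(\cE)$, with $R_0,R_1\in\cK(\cE)_\loc$.
\end{defi}

In the smooth calculus an invariant parametrix always exists. Take any parametrix $P$ and a regular function $\mathfrak c$ with $X$-compact support such that $\int_{\gG_x}g(\mathfrak c)\,dg=1$. Then $P'=\int g(\mathfrak cP)\,dg$ is invariant, belongs to $\Psi$, and satisfies $P'\sigma=1-\int g(\mathfrak cR_0)\,dg\equiv1$.

In both calculi an invariant parametrix gives $e-e_0\in\cK(\cE)_\loc$. Applying \eqref{loc} and the product with $[\cE]$ to $[e]-[e_0]$, we get
\[
[\sigma]\in\RKK(X;C_0(X),C_r^*(\gG)).
\]
A linear homotopy shows that this class does not depend on $P$.

It agrees with the class used in \cite{Ka24}. For bounded $\sigma$ this follows from the remark after \eqref{idem}. Suppose that $\sigma$ is differential and $P\in\cK(\cE)_\loc$, as in definition 9.1 of \cite{Ka24}. Then $\sigma$ has a regular closure (\cite{Ka24}, 9.2). Over compact subsets of $X$, the column $(R_0,\sigma)^t$ is an isomorphism from the domain of this closure, with the graph norm, onto the range of $e$. Since $(1+\sigma^*\sigma)^{-1/2}$ is a unitary from $\cE^+$ onto that domain, $[\sigma]$ is the class of $\sigma(1+\sigma^*\sigma)^{-1/2}$. This does not require the bounded transform to be pseudolocal.

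\begin{prop}\label{cosymbol}
For every Fredholm cosymbol, $\langle\Exp^*\sigma,\psi_0\rangle=[\sigma]\otimes_{C_r^*(\gG)}[-\eta]$.
\end{prop}

\begin{proof}
By \no3 of definition \ref{special}, the segment from $\psi_0$ to $-\eta\circ\Exp$ is admissible on a small $U$. By \no1 and \no2 of proposition \ref{pairing}, the left side equals $\langle\sigma,-\eta\rangle$, computed on all of $M$. We will choose $\lambda$ so that the invariant operators $\sigma$ and $P$ have finite propagation without being cut.

Call two points of a fiber of $M$ \emph{neighbors} if, in some order, they form a pair in the support of $\sigma$ or $P$, or if they are equal. These supports are invariant and proper. So by \no2 of definition \ref{special} there are $X$-compact sets $C_1\subset C_2\subset\dots$ exhausting $M$ such that
\begin{itemize}
\item all neighbors of points of $C_k$ lie in the interior of $C_{k+1}$;
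\item $|\eta(y)-\eta(y')|\le1/k$ for neighbors $y,y'$ with $y\notin C_k$.
\end{itemize}
Choose continuous functions $0\le\chi_k\le1$ equal to $0$ on $C_k$ and to $1$ outside $C_{k+1}$. Put $\lambda=1+\sum_k\chi_k$. On $C_{k+1}\setminus C_k$ we have $k\le\lambda\le k+1$, so $\lambda\eta$ is proper. For neighbors, $|\lambda(y)-\lambda(y')|\le2$ and
\[
|\lambda(y)\eta(y)-\lambda(y')\eta(y')|\le\lambda(y)|\eta(y)-\eta(y')|+2\le4.
\]

We can therefore compute $\langle\sigma,-\eta\rangle$ with the invariant idempotent $e$. It is bounded locally over $X$, so the pairing is given by $\beta^b$. The function $\Theta(-\lambda\eta)+\eta$ vanishes at infinity in the fibers. Hence, on $\gA\cap\cK(\cE)$, the cycle $\theta$ is a compact perturbation of the cycle \eqref{conn}. Taking the product with $[e]-[e_0]$ gives the assertion.
\end{proof}

\section{Index theorems}

\subsection{The $K$-homology class of an operator}

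Let $A$ be a locally Fredholm operator on $X$, in either calculus, with a point as parameter space. Consider it as a constant family on $X\times X\to X$. Its restriction to $U$ is the family $\exp^*A=\{\exp_x^*A\}$.

\begin{defi}
The \emph{Clifford symbol class} and the \emph{$K$-homology class} of $A$ are
\[
c(A)=\langle\exp^*A,\psi_0\rangle\in\Kt(\tau,X),\qquad[A]=c(A)\otimes_{\Ct(X)}[d_X]\in K^0(C_0(X)).
\]
\end{defi}

By \no2 of proposition \ref{pairing}, $c(A)$ does not depend on $U$. Its restriction to an open subset of $X$ depends only on the restriction of $A$ to that subset.

\begin{theo}\label{class}
\no1 If $A$ is the part $H^+\to H^-$ of a Fredholm module $F$ over $C_0(X)$, then $c(A)=[\Theta_X]\otimes_{C_0(X)}[F]$ and $[A]=[F]$.

\no2 The class $[A]$ is invariant under locally Fredholm homotopies, and $[A_2A_1]=[A_1]+[A_2]$.

\no3 If $X$ is closed, then $\ind A$ is the image of $[A]$ under $K^0(C(X))\to\Z$.
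\end{theo}

\begin{proof}
Assertion \no1 follows from \no4 of proposition \ref{pairing} and \eqref{PD}. Homotopy invariance is \no1 of that proposition. The usual rotation is a locally Fredholm homotopy from $A_1\oplus A_2$ to $A_2A_1\oplus1$, and the identity has $e=e_0$. This proves \no2.

For \no3, we first show that $\ind A$ depends only on $c(A)$. Take $S=T={\rm point}$ and $V=0$. The zero map on $X$ is then proper, and $\langle A,0\rangle=[e]-[e_0]\in K_0(\cK)=\Z$. This integer is $\ind A$. In the bounded calculus this is the remark after \eqref{idem}, and in the smooth calculus it is the formula $\ind A={\rm Tr}\,R_0^2-{\rm Tr}\,R_1^2$.

Embed $X$ isometrically in $\R^d$, with normal bundle $\nu$. Let $A'$ be the constant family $A$ on $X\times\R^d\to\R^d$, with coordinates $(y,z)$. By proposition \ref{pairing} and the admissible homotopy $z-sy$,
\[
s_{\R^d}(\ind A)=\langle A',z\rangle=\langle A',z-y\rangle .
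\]
Identify $\nu$ with a tubular neighborhood of $X$, by a map equal to $(x,w)\mapsto x+w$ near the zero section. Let $j:C_0(\nu)\to C_0(\R^d)$ be the inclusion. Near the zero set $\{y=z\}$ we have coordinates $(x,v,w)\in U\times_X\nu$, with $y=\exp_xv$ and $z=x+w$. In these coordinates $A'$ is $(\exp^*A)^\nu$, and
\[
z-y=w-v+O(|v|^2),\qquad v\perp w.
\]
So the segment from $z-y$ to $\psi_0\oplus w$ is admissible on a small neighborhood of the zero set. Since $X$ is compact and $\tau\oplus\nu$ is trivial, we may pass from $T=X$ to $T={\rm point}$. Proposition \ref{pairing} gives
\[
s_{\R^d}(\ind A)=j_*s_\nu\,c(A).
\]
As $s_{\R^d}$ is injective, $c(A)$ determines $\ind A$.

Now choose a Fredholm module $F$ representing $[A]$. By \no1 and \eqref{PD}, $c(F)=c(A)$. Hence $\ind A=\ind F$, which is the image of $[A]$ in $\Z$.
\end{proof}

\subsection{The index formula}

\begin{defi}\label{freeze}
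Let $A$ be a locally Fredholm operator on $X$ and $\sigma$ a Fredholm cosymbol, in the same calculus. A \emph{freezing} of $A$ to $\sigma$ is a locally Fredholm family on $U\times[0,1]\to X\times[0,1]$, for some $U$, whose restrictions to $s=1$ and $s=0$ are unitarily isomorphic modulo $\cJ$ to $\exp^*A$ and $\Exp^*\sigma$. If a freezing exists, we say that \emph{$A$ has the cosymbol $\sigma$}.
\end{defi}

No norm-continuity in $x$ or $s$ is required of the family or of its parametrix.

\begin{theo}\label{index}
Let $X$ be a complete Riemannian manifold with a tangent Lie structure. If $A$ has the cosymbol $\sigma$, then
\[
c(A)=[\sigma]\otimes_{C_r^*(\gG)}[-\eta],\qquad[A]=[\sigma]\otimes_{C_r^*(\gG)}[\cD_X]\in K^0(C_0(X)).
\]
If $X$ is closed, $\ind A$ is the image of this product in $\Z$.
\end{theo}

\begin{proof}
By \no1 of proposition \ref{pairing}, $c(A)=\langle\Exp^*\sigma,\psi_0\rangle$. Proposition \ref{cosymbol} gives the first formula. The product with $[d_X]$ gives the second. The last assertion is \no3 of theorem \ref{class}.
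\end{proof}

\begin{rem}\label{odd}
The same proof applies to operators and cosymbols depending on a point of a compact space $Y$. One takes $S=X\times Y$ and gets a formula in $KK(C_0(X),C(Y))$. This contains the odd case for bounded self-adjoint $F$. Apply it to the loop equal to $\cos t+iF\sin t$ for $0\le t\le\pi$ and to $e^{it}$ for $\pi\le t\le2\pi$.
\end{rem}

For bounded operators the hypothesis cannot be weakened, and no cosymbol is lost by dropping norm-continuity.

\begin{prop}\label{converse}
Let $\sigma$ be a Fredholm cosymbol in the bounded calculus, unitary modulo $\cK(\cE)_\loc$. A Fredholm module over $C_0(X)$ satisfies \eqref{main} if and only if it has the cosymbol $\sigma$. If $Z^+$ and $Z^-$ have positive rank, such a Fredholm module exists on $L^2(X,Z)$.
\end{prop}

\begin{proof}
Suppose that $F$ satisfies \eqref{main}. By \eqref{PD} and proposition \ref{cosymbol}, $\langle\exp^*F,\psi_0\rangle=\langle\Exp^*\sigma,\psi_0\rangle$. The product with $[\psi_0]$ is a Thom isomorphism. So by \no4 of proposition \ref{pairing}, the two families have the same class in $\RKK(X;C_0(U),C_0(X))$. They are therefore joined by a homotopy of cycles. Restrict it to the submodule generated by the action of $C_0(U)$ and make it properly supported, as after \eqref{cut}. The result is a freezing. The opposite implication is theorem \ref{index}.

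The representations of $C_0(X)$ on $L^2(X,Z^\pm)$ are non-degenerate, faithful, and contain no non-zero compact operators. By Voiculescu's theorem every $K$-homology class is realized on them (\cite{HR}, chapter 8). This gives the last assertion.
\end{proof}

\section{Differential operators and hypoellipticity}

For differential operators the existence of parametrices can be replaced by hypoellipticity. Let $\{A_p\}$ be a family of differential operators on $W\to S$, with regular coefficients and locally bounded order.

\begin{defi}
The family is \emph{uniformly hypoelliptic} if the following holds in every chart $Y\times O$ with $Y$ compact. If $p_j\in Y$, the sequence $u_j$ is bounded in $\cD'(O)$, and $A_{p_j}u_j$ is bounded in $C^\infty(O)$, then $u_j$ is bounded in $C^\infty(O)$.
\end{defi}

This is a local property. For a single operator it is ordinary hypoellipticity, by the closed graph theorem.

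\begin{prop}\label{hypo}
A family of differential operators is locally Fredholm in the smooth calculus if and only if it and its formal adjoint are uniformly hypoelliptic.
\end{prop}

\begin{proof}
Necessity follows from $u=PAu+R_0u$, with $P$ supported close to the diagonal. For sufficiency we work near one point, in a chart $Y\times O$ with $Y$ compact. The first two steps are the classical construction of a fundamental kernel (\cite{Tr}, chapter 52), done uniformly in $p$.

\emph{Step 1.} If $O$ is a small enough ball, there are $l$ and $C$ such that the Sobolev estimate $\|u\|_0\le C\|A_p^*u\|_l$ holds for $u\in C_c^\infty(O)$ and $p\in Y$. Otherwise there are $p_j$ and functions $u_j$, with supports shrinking to a point, such that $\|u_j\|_0=1$ and $\|A_{p_j}^*u_j\|_j\le1$. Then $u_j$ is bounded in $C^\infty$, which is impossible. The same estimate holds for $A_p$.

By duality there are uniformly bounded operators $E_p:L^2(O)\to H^{-l}(O)$ and $F_p:H_0^l(O)\to L^2(O)$ with $A_pE_p=1$ and $F_pA_p=1$ on $C_c^\infty(O)$. Let $N_p$ be the orthogonal projection of $H^{-l}(O)$ onto the kernel of $A_p$. Put
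\[
G_p=(1-N_p)E_p+N_pF_p:\ H^l_0(O)\to H^{-l}(O).
\]
Then $A_pG_p=1$. Also $G_pA_pu=u$ for $u\in C_c^\infty(O)$, because $E_pA_pu-u$ lies in the kernel of $A_p$.

\emph{Step 2.} We have $A_pG_p=1$ and $A_p^*G_p^*=1$. By uniform hypoellipticity, the families $G_p$ and $G_p^*$ are equicontinuous from $C_c^\infty(O)$ to $C^\infty(O)$. By transposition, $G_p$ is equicontinuous from compactly supported distributions to distributions, and $A_pG_p=1$ still holds there. Apply uniform hypoellipticity to $G_p\partial^\alpha\delta_y$ away from $y$. It follows that the kernels of the $G_p$ are bounded in $C^\infty$ off the diagonal.

\emph{Step 3.} The family $G_p$ need not be continuous in $p$. We correct it by Riemann sums whose mesh depends on the frequency. Take $\chi,\chi',\chi''\in C_c^\infty(O)$, each equal to $1$ near the support of the preceding one. Put $B_p=\chi'G_p\chi$. Then
\[
A_pB_p=\chi+[A_p,\chi']G_p\chi,\qquad B_p=\chi''G_qA_qB_p\quad(p,q\in Y).
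\]
These identities give
\[
B_p-B_q=\chi''G_q(A_q-A_p)B_p+K_{pq},
\]
where $K_{pq}=(\chi''-\chi')G_q\chi+\chi''G_q[A_p,\chi']G_p\chi$. By step 2, the kernels of the $K_{pq}$ are bounded in $C_c^\infty(O\times O)$.

Place $O$ in a torus, and let $u_1,u_2,\dots$ be the Fourier basis of vector-valued functions, ordered by frequency. Then $K_{pq}u_k$ decreases rapidly in $k$ in every $C^j$-norm, uniformly in $p,q$. For fixed $k$, equicontinuity shows that $\chi''G_q(A_q-A_p)B_pu_k$ has $C^k$-norm at most $2^{-k}$ when $p$ and $q$ are close enough. Choose a finite partition of unity $\{\alpha_{ki}\}_i$ on $Y$ with supports of this size, and points $q_{ki}$ in these supports. Define
\[
Q_pu_k=\sum_i\alpha_{ki}(p)\,B_{q_{ki}}u_k.
\]
Then $(Q_p-B_p)u_k$ decreases rapidly in $k$ in every $C^j$-norm, uniformly in $p$. So the kernels of $Q_p-B_p$ are bounded in $C^\infty$.

It follows that $Q_p\chi'$ has the boundedness properties of step 2, and that the kernels of $A_pQ_p\chi'-\chi$ are bounded in $C_c^\infty(O\times O)$. Each $Q_pu_k$ is continuous in $p$, so these families are weakly continuous. On bounded subsets of $C^\infty$, weak convergence implies convergence in $C^\infty$. Hence $Q\chi'\in\Psi$ and $AQ\chi'\equiv\chi$.

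Multiply such local operators on the right by the members of a fine partition of unity on $W$, and add. This gives a right parametrix. The same argument for $A^*$ gives a left parametrix.
\end{proof}

\begin{cor}\label{diff}
\no1 Every differential operator $A$ on $X$ such that $A$ and $A^*$ are hypoelliptic has a class $[A]\in K^0(C_0(X))$ with the properties of theorem \ref{class}.

\no2 Let $\sigma$ be a smooth family of invariant differential operators on $M$. Suppose that $\exp^*A$ and $\Exp^*\sigma$ are joined by a family of differential operators on $U\times[0,1]$ which is uniformly hypoelliptic together with its adjoint. Then $[A]=[\sigma]\otimes_{C_r^*(\gG)}[\cD_X]$.
\end{cor}

\begin{proof}
Assertion \no1 follows from proposition \ref{hypo}. In \no2, translations by local sections of $\gG$ show that $\sigma$ and $\sigma^*$ are uniformly hypoelliptic on all of $M$. So $\sigma$ is a Fredholm cosymbol, the given family is a freezing, and theorem \ref{index} applies.
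\end{proof}

For example, let $G$ be any simply connected Lie group with maximal compact subgroup $K$. Let $X=\Gamma\backslash G/K$, where $\Gamma$ is discrete and acts freely, and let $\gG=(\Gamma\backslash G)\times_KG$. An invariant differential operator on a homogeneous bundle over $G/K$ defines both an operator $A$ on $X$ and a cosymbol $\sigma$. If one invariant connection is used for both exponential maps, then $\exp^*A=\Exp^*\sigma$. So \eqref{main} holds for every invariant operator, of any order, which is hypoelliptic together with its adjoint.

\section{The coarse, H\"ormander and van Erp - Yuncken calculi}

\subsection{The coarse calculus}

Let $\tilde\sigma\in\cL(\cE)$ be an h-elliptic cosymbol of \cite{Ka24}, cut to compact support as in section 5.1 there. Let $F(x)$ be the operator on $L^2(X,Z)$ obtained by restricting $\tilde\sigma_x$ to a small ball and transplanting it by $\exp_x\circ\Exp_x^{-1}$. We read the two assumptions of \cite{Ka24} in families: $[\tilde\sigma,f]\in\cK(H_M)$ for $f\in C_c(M)$, and $x\mapsto F(x)$ is norm-continuous. Remark \ref{pointwise} explains why a pointwise reading is not sufficient. The coarse operator $\cF$ is the limit, modulo locally compact operators, of the sums $\sum\alpha_iF(x_i)\alpha_i$, where $\sum\alpha_i^2=1$.

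\begin{prop}
The coarse operator $\cF$ has the cosymbol $\tilde\sigma$ in the sense of definition \ref{freeze}. Hence theorem \ref{index} and remark \ref{odd} contain theorem 8.4 of \cite{Ka24}.
\end{prop}

\begin{proof}
Fix $x_0$. By pseudolocality, $\sum\alpha_iF(x_0)\alpha_i$ equals $F(x_0)$ modulo locally compact operators. By norm-continuity there is therefore a cut-off function $f$, equal to $1$ on a neighborhood $O$ of $x_0$, such that $f(\cF-F(x_0))f$ has essential norm less than $1/4$ and $\|F(x)-F(x_0)\|<1/4$ for $x\in O$. So on $O\times O$ the family $\cF-F(x)$ is congruent to a family of norm at most $1/2$.

A partition of unity in $x$ gives the same conclusion on a small $U$. On this $U$, the family $F(x)$ is congruent to $\Exp^*\tilde\sigma$, so it is unitary modulo $\cJ$. By the Neumann series, $s\cF+(1-s)F(x)$ is invertible modulo locally compact operators. Making the inverse properly supported, we see that this family is a freezing.
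\end{proof}

\subsection{H\"ormander's calculus}

Take the abelian tangent Lie structure and $0\le\delta<\rho\le1$. Let $A$ be a properly supported pseudo-differential operator, and let $a_x(v,\xi)$ be the full symbol of $\exp_x^*A$. Assume that $a_x$ is continuous in $x$ in the $C^\infty$ topology and locally bounded in $S^m_{\rho,\delta}$. Assume also that for large $\xi$, locally uniformly in $(x,v)$, the inverse $a_x^{-1}$ has polynomial growth and
\[
\|a_x^{-1}\,\partial_\xi^\alpha\partial_v^\gamma a_x\|+\|(\partial_\xi^\alpha\partial_v^\gamma a_x)\,a_x^{-1}\|\le C_{\alpha\gamma}|\xi|^{-\rho|\alpha|+\delta|\gamma|}.
\]
The symbols $a_x(sv,\xi)$, $0\le s\le1$, satisfy the same estimates. The parametrix construction of \cite{Ho67}, with $(x,s)$ as a parameter, shows that they define a freezing. So \eqref{main} holds with $\sigma_x=a_x(0,D)$, cut to compact support. The case $\delta>0$ is outside the coarse calculus (\cite{Ka24}, 6.1).

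\subsection{Van Erp - Yuncken's calculus}

Let $X$ be filtered, with a graded connection, and let $\gG$ be the bundle of osculating groups. We let cosymbols act as left-invariant operators. Let $A$ be an operator of the calculus \cite{vEY} with invertible principal cosymbol $\sigma$, and let $P$ be its parametrix.

By definition, $A$ and $P$ are the restrictions to $t=1$ of essentially homogeneous distributions $\mathbb A$ and $\mathbb P$ on the tangent groupoid. These are proper and smooth off the units. So they act on the fibers over $X\times[0,1]$ as elements of our smooth calculus.

We use three further facts from \cite{vEY}. An essentially homogeneous distribution which is smooth at $t=1$ is smooth at $t=0$. One of weight $k$ which is smooth at $t=0$ is, modulo smooth kernels, $t$ times one of weight $k-1$. One of sufficiently negative weight is of any prescribed class $C^l$. Applied repeatedly, these facts show that $1-\mathbb P\mathbb A$ and $1-\mathbb A\mathbb P$ are smooth.

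In the coordinates $(x,v,t)\mapsto(x,\exp_x\delta_tv,t)$, the family $\mathbb A$ is therefore a freezing of $A$ to $\sigma$. So \eqref{main} holds in this calculus for operators of any order on any complete filtered manifold. For closed manifolds compare \cite{BvE,GK,Mo}.

\section{Pseudolocality and norm-continuity}

We first answer the question of \cite{Ka24}, section 9. The example has order two, so the first order result (\cite{Ka24}, 9.4) is sharp.

\begin{prop}\label{notpl}
There is a symmetric system $D$ of order two with constant coefficients on $\R^2$ which has a parametrix in the sense of \cite{Ka24}, 9.1, but for which $D(1+D^2)^{-1/2}$ is not pseudolocal.
\end{prop}

\begin{proof}
Put $b=\xi_1+i\xi_2$ and $q=i\xi_1^2-\xi_2$. Let $D=\left(\begin{smallmatrix}0&A^*\\A&0\end{smallmatrix}\right)$, where $A$ has the full symbol
\[
A(\xi)=\begin{pmatrix}b\xi_1&b\\ \xi_2&i\xi_1\end{pmatrix},\qquad
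A(\xi)^{-1}=\begin{pmatrix}i\xi_1/(bq)&-1/q\\ -\xi_2/(bq)&\xi_1/q\end{pmatrix}\quad(\xi\ne0).
\]
Since $|q|$ is comparable to $\xi_1^2+|\xi_2|$, the inverse tends to $0$ at infinity. For large $\xi$ it is a symbol of type $(1/2,0)$. Cut it off near $\xi=0$. The resulting convolution kernel is smooth off the origin and of Schwartz class at infinity. Cutting this kernel to compact support gives a parametrix in $C^*(\R^2)\otimes M_2$ with smooth remainders.

Let $F=A(1+A^*A)^{-1/2}$. For fixed $\xi_1$ and $\xi_2\to+\infty$,
\[
A(\xi)/\xi_2\to L(\xi_1)=\begin{pmatrix}i\xi_1&i\\1&0\end{pmatrix}.
\]
This matrix is invertible, so $F(\xi)$ tends to its unitary part $\Upsilon(\xi_1)$. The matrix $L(0)$ is unitary, and $L(0)^{-1}L(\xi_1)=\left(\begin{smallmatrix}1&0\\\xi_1&1\end{smallmatrix}\right)$ is not self-adjoint for $\xi_1\ne0$. So $\Upsilon$ is not constant.

By dominated convergence, $e^{-ikx_2}Fe^{ikx_2}$ tends strongly to the Fourier multiplier $\Upsilon$ as $k\to+\infty$. The operators $e^{ikx_2}$ tend weakly to zero. If $[F,f]$ were compact for all $f\in C_0(\R^2)$, the multiplier $\Upsilon$ would thus commute with all such $f$. It would then be constant, a contradiction.
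\end{proof}

Corollary \ref{diff} applies to this operator on the flat torus, with the constant freezing. Its class is not zero, because $\det A=bq$ has winding number $1$ on large circles.

Next let $X=SU(2)$, with an orthonormal left-invariant frame satisfying $[e_1,e_2]=e_3$ and its cyclic permutations. The fields $e_1,e_2$ span the standard contact distribution. The connection for which the frame is parallel is metric and graded, and $\exp_xv=xe^v$.

The osculating group is the Heisenberg group $\R^3$, with left-invariant fields
\[
E_1=\partial_1-\tfrac12v_2\partial_3,\qquad E_2=\partial_2+\tfrac12v_1\partial_3,\qquad E_3=\partial_3.
\]
Let $\Pi$ be the Szeg\H o projection onto the $L^2$-kernel of $E_1+iE_2$. Its convolution kernel is homogeneous and smooth off the origin (\cite{St}, chapter XII). Cut to compact support, it is a van Erp - Yuncken cosymbol of order $0$. The operator $F(x)$ of section 7.1 is the transplant by $\exp_x$ of $\kappa\Pi\kappa$, where $\kappa$ is a cut-off function equal to $1$ near $0$.

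\begin{prop}\label{notnc}
There are points $x$ arbitrarily close to $1$ such that $F(x)-F(1)$ has essential norm at least $1$. So neither $\Pi$ nor the h-elliptic cosymbol $2\Pi-1$ is norm-continuous, even modulo compact operators.
\end{prop}

\begin{proof}
In the chart $\exp_1$, the contact form of $X$ is the third component of
\[
e^{-v}de^v=dv-\tfrac12[v,dv]+\tfrac16[v,[v,dv]]+O(|v|^3).
\]
At $v=(t,0,t)$ its value on $E_1$ is $t^2/6+O(t^3)$. Let $x=e^v$ for such a $v$, with $t>0$ small. Then $E_1$, transplanted by $\exp_1$, is not horizontal at $x$.

Transport $E_1-iE_2$ from the chart $\exp_1$ to the chart $\exp_x$, using the unitary identifications of $L^2$-spaces. We get an operator $L=a_1E_1+a_2E_2+a_3E_3+a_0$ with $a_3(0)\ne0$. Since $\Pi(E_1-iE_2)=0$ on test functions, $F(1)L$ vanishes on test functions supported near $x$.

Take a Schwartz function $w$ in the range of $\Pi$ such that $u=E_3w$ has norm $1$. Then $u$ is also in the range of $\Pi$. In the chart $\exp_x$ put $w_k(v)=k^2w(kv_1,kv_2,k^2v_3)$, and define $u_k$ from $u$ in the same way. Multiplying these by a fixed cut-off function near $0$ changes them by $O(k^{-\infty})$. The $u_k$ tend weakly to zero, and $F(x)u_k-u_k\to0$.

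On the other hand, $E_3w_k=k^2u_k$, while $E_1w_k$ and $E_2w_k$ have norm $O(k)$. Hence $k^{-2}Lw_k-a_3(0)u_k\to0$, and so $F(1)u_k\to0$.
\end{proof}

\begin{rem}\label{torus}
A parametrix for the cosymbol does not by itself give an index theorem. Give the three-torus the constant Heisenberg tangent Lie structure in which $\partial_1,\partial_2,\partial_3$ correspond to $E_1,E_2,E_3$. Freezing the coefficients of $-\partial_1^2-\partial_2^2$ gives the sub-Laplacian, which has a parametrix. The operator itself has an infinite-dimensional kernel.
\end{rem}

\begin{rem}\label{pointwise}
Definition 5.1 of \cite{Ka24} asks for norm-continuity only modulo compact operators. The compact error has to be continuous in $x$, as the following example shows. Let $X$ be the circle $[0,1]/(0\sim1)$. Let $g$ be smooth, with $g=0$ on $(-\infty,1]$ and $g=1$ on $[2,\infty)$. Take a continuous symbol equal to $\exp(2\pi i\,g(x\xi))$ for $\xi\ge2$ and to $1$ for $\xi\le0$. For each $x$ it equals $1$ for large $|\xi|$, so the coarse operator is the identity. But its winding numbers in $x$ at $\xi=2$ and at $\xi=0$ differ by $1$, so the right side of \eqref{main} has index $\pm1$.
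\end{rem}

\begin{thebibliography}{99}

\bibitem{BvE} P. Baum, E. van Erp, $K$-homology and index theory on contact manifolds, Acta Math. 213 (2014), 1--48.

\bibitem{Bl} B. Blackadar, $K$-theory for operator algebras, 2nd ed., Cambridge Univ. Press, 1998.

\bibitem{CM} A. Connes, H. Moscovici, Cyclic cohomology, the Novikov conjecture and hyperbolic groups, Topology 29 (1990), 345--388.

\bibitem{Co} G. Corti\~nas, Algebraic v.\ topological $K$-theory: a friendly match, Lecture Notes in Math. 2008, Springer, 2011; arXiv:0903.3983.

\bibitem{DH} S. Dave, S. Haller, The heat asymptotics on filtered manifolds, J. Geom. Anal. 30 (2020); arXiv:1712.07104.

\bibitem{EM} H. Emerson, R. Meyer, Dualities in equivariant Kasparov theory, New York J. Math. 16 (2010), 245--313.

\bibitem{vEY} E. van Erp, R. Yuncken, A groupoid approach to pseudodifferential calculi, J. Reine Angew. Math. 756 (2019), 151--182.

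\bibitem{Fr} M. Fries, Relative $K$-homology of higher-order differential operators, arXiv:2308.01977.

\bibitem{GK} M. Goffeng, A. Kuzmin, Index theory of hypoelliptic operators on Carnot manifolds, arXiv:2203.04717.

\bibitem{HPR} N. Higson, E. K. Pedersen, J. Roe, $C^*$-algebras and controlled topology, $K$-Theory 11 (1997), 209--239.

\bibitem{HR} N. Higson, J. Roe, Analytic $K$-homology, Oxford Univ. Press, 2000.

\bibitem{Ho67} L. H\"ormander, Pseudo-differential operators and hypoelliptic equations, Proc. Sympos. Pure Math. 10 (1967), 138--183.

\bibitem{Ho71} L. H\"ormander, On the index of pseudodifferential operators, in: Elliptische Differentialgleichungen II, Akademie-Verlag, Berlin, 1971, 127--146.

\bibitem{Ka80} G. Kasparov, The operator $K$-functor and extensions of $C^*$-algebras, Math. USSR Izv. 16 (1981), 513--572.

\bibitem{Ka88} G. Kasparov, Equivariant $KK$-theory and the Novikov conjecture, Invent. Math. 91 (1988), 147--201.

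\bibitem{Ka16} G. Kasparov, Elliptic and transversally elliptic index theory from the viewpoint of $KK$-theory, J. Noncommut. Geom. 10 (2016), 1303--1378.

\bibitem{Ka24} G. Kasparov, Coarse pseudo-differential calculus and index theory on manifolds with a tangent Lie structure, arXiv:2409.19002, version 4, June 2025.

\bibitem{Ko} J. J. Kohn, Hypoellipticity and loss of derivatives, Ann. of Math. 162 (2005), 943--986.

\bibitem{Mo} O. Mohsen, On the index of maximally hypoelliptic differential operators, arXiv:2201.13049.

\bibitem{Pe} E. K. Pedersen, On the $K_{-i}$-functors, J. Algebra 90 (1984), 461--475.

\bibitem{PW} E. K. Pedersen, C. A. Weibel, $K$-theory homology of spaces, Lecture Notes in Math. 1370, Springer, 1989, 346--361.

\bibitem{St} E. M. Stein, Harmonic analysis, Princeton Univ. Press, 1993.

\bibitem{Tr} F. Tr\`eves, Topological vector spaces, distributions and kernels, Academic Press, 1967.

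\end{thebibliography}

\end{document}
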